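\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\FR}{\mathfrak{R}} \newcommand{\Fh}{\mathfrak{h}}
\newcommand{\FC}{\mathfrak{C}} \newcommand{\Fd}{\mathfrak{d}}
\newcommand{\HR}{\widehat{\FR}} \newcommand{\Hh}{\widehat{\Fh}}
\newcommand{\RR}{{\cal R}} \newcommand{\PP}{{\cal P}}
\newcommand{\UU}{{\cal U}} \newcommand{\SR}{{\cal S}(\FR)}
\newcommand{\BC}{\mathbb{C}} \newcommand{\LL}{\overline{L}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\act}{\mathbin{\triangleright}}
\DeclareMathOperator{\Ker}{Ker} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator*{\Res}{Res}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\vskip2mm}
\newcommand{\head}[1]{\vskip2mm{\bf #1}}
\numberwithin{equation}{section}
\begin{document}
\title{\bf A Family of Inequivalent Algebraic Quantizations\\ of the Closed Bosonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}
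\maketitle

\begin{abstract}
We construct, in every space-time dimension, a one-parameter family of covariant quantum algebras of observables of the closed bosonic string. Each is the kernel of a derivation on the enveloping algebra of a deformed Pohlmeyer--Rehren Lie algebra, and obeys the principle of correspondence to all degrees, without any hypothesis. In four or more dimensions these algebras are pairwise inequivalent. The algebra of Meusburger and Rehren is one of them. We also show that the conjectured generation property of the classical Lie algebra, from which these authors hoped to complete their argument, fails in degree 9.\\[3mm]
MSC: 81R10, 81T30, 17B65
\end{abstract}

\section{Introduction}

The reparametrization invariant charges of the closed Nambu--Goto string form a graded Poisson algebra $\Fh$ \cite{P1,PR}. Pohlmeyer proposed to quantize this algebra rather than the Fourier modes of a particular parametrization. The main requirement is the principle of correspondence: the quantum algebra must have exactly one observable for each classical one. Normal ordering on Fock space does not meet it \cite{B}. Two questions arise, whether such a quantum algebra exists and whether it is unique.

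In $1+3$ dimensions both have been studied by correcting the defining relations of $\Fh$ degree by degree \cite{P2,HN,HPTW}. A parameter $f$ appears in a relation of degree 2, and two more appear in degree 4. They are still undetermined at order $\hbar^7$, and it was left open in \cite{HPTW} whether higher orders fix them.

Meusburger and Rehren \cite{MR} proposed a solution to all degrees, with one particular value of $f$. Their algebra is the kernel of a derivation on the enveloping algebra of the Lie algebra $\FR$ of monodromy variables. They proved the principle of correspondence under the hypothesis that $\Fh$ is generated by quadratic invariants. This would follow from a conjecture on the generators of a subalgebra $\FR_0\subset\FR$, which had been checked up to degree 7 (see \cite{P3,BM,H} for later work). In another direction, Bordemann, Enriquez and Hofer \cite{BEH} derived $\Fh$ from a quasi-Lie bialgebra structure on a free Lie algebra. Together with \cite{EH} this leads to a formal deformation of $\Fh$, but it does not address the algebra of \cite{MR} or the parameter $f$.

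In this article we show that quantizations exist and are not unique. We deform the Lie algebra $\FR$ and the derivation of \cite{MR} by a real parameter $c$, and prove the principle of correspondence for every $c$ and in every dimension $D$. For $D\geq4$, different values of $c$ give inequivalent algebras. For $D=4$, $f$ is a non-constant affine function of $c$, so the principle of correspondence does not restrict $f$ at any degree. Our proof uses no generators of $\Fh$. This matters, because the conjecture on $\FR_0$ turns out to be false for every $D\geq 3$.

Several ideas are borrowed. The description of the bracket by a cocycle on the free Lie algebra is that of \cite{KR,MR,BEH}. Our self-consistency equation for the deformation resembles the generalized Bergshoeff--de Roo identification in double field theory \cite{BLM}, and a bracket of the same shape as our first correction occurs in \cite{GH}. The central extension below is of Tate's type \cite{T}, and the Casimir operator is modelled on the Sugawara operators at the critical level \cite{FF}. The counterexample uses rational functions familiar from the theory of moulds \cite{C}, and was suggested by the linearized double shuffle relations for double zeta values \cite{IKZ}. No result from \cite{BLM,GH,T,FF,C,IKZ} enters the proofs.

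\section{Outline of the classical structure}

\head{2.1. Monodromy variables \cite{PR,MR}:}

Let $\eta$ be the Minkowski metric in $D\geq2$ dimensions. All vector spaces are complex. Let $A$ be the free associative algebra on $x^0,\dots,x^{D-1}$, and $L=\bigoplus_{N\geq1} L_N\subset A$ the free Lie algebra. We call $N$ the {\bf rank}. We put
$$\FR=\bigoplus_N L_N^*,\qquad \LL=\prod_N L_N=\FR^*,$$
and write $a(\xi)$ for the pairing of $a\in\FR$ with $\xi\in\LL$.

For a word $w=\mu_1\dots\mu_N$, the {\bf monodromy variable} $\RR_w\in L_N^*$ is the coefficient of $x^{\mu_1}\cdots x^{\mu_N}$. It is extended linearly in $w$. The $\PP_\mu=\RR_\mu$ are the components of the momentum. Let $\sh$ be the shuffle product and $\bar w=(-1)^N\mu_N\dots\mu_1$. The linear relations among the $\RR_w$ are $\RR_{v\sh w}=0$ for non-empty $v,w$, and they imply \cite{R}
\begin{equation}\label{KK}
\RR_{v\mu w}=\RR_{(v\sh\bar w)\mu}.
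\end{equation}
The coadjoint action $(\xi\cdot a)(\zeta)=-a([\xi,\zeta])$ of $\LL$ on $\FR$ is given by $x^\mu\cdot\PP_\nu=0$ and
\begin{equation}\label{coad}
x^\mu\cdot\RR_{\mu_1\dots\mu_N}=-\delta^\mu_{\mu_1}\RR_{\mu_2\dots\mu_N}+\delta^\mu_{\mu_N}\RR_{\mu_1\dots\mu_{N-1}}.
\end{equation}
Put $d^\mu w=\sum_{w=v\mu v'}v\sh\overline{v'}$. The coefficient of $\nu_1\dots\nu_{N-1}$ in $d^\mu w$ is $\RR_w([x^{\nu_1},[\dots[x^{\nu_{N-1}},x^\mu]\dots]])$, so $d^\mu w$ depends only on $\RR_w$. The space $\FR$ is a Lie algebra in which the $\PP_\mu$ are central and, for words of length at least 2 \cite[eq.\ (4.3)]{MR},
\begin{equation}\label{PR}
\{\RR_v,\RR_w\}=-2\eta_{\mu\nu}\,\RR_{(d^\mu v)\,\overline{(d^\nu w)}}.
\end{equation}

\head{2.2. Invariants and grading \cite{PR,MR}:}

The symmetric algebra $\SR$ is the Poisson algebra of polynomial functions on $\LL$. The classical observables form the Poisson subalgebra
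$$\Fh=\{Z\in\SR:\ x^\mu\cdot Z=0\ \hbox{for all}\ \mu\}.$$
We give $L_N^*$ the {\bf weight} $N-1$. The weight is additive under products, and it is lowered by one by the Poisson bracket and by each $x^\mu$. The homogeneous parts are written $\SR^{[k]}$ and $\Fh^{[k]}$. The {\bf degree} used in the literature is $l=k-1$.

\head{2.3. The rest frame \cite[Sect.\ IV]{PR}, \cite{BM}:}

Fix a time-like value $p$ of the momentum. We choose a complex basis with $\eta_{\mu\nu}=\delta_{\mu\nu}$, $p_0\neq0$ and $p_i=0$ for $i=1,\dots,D-1$. Let $W$ be the space orthogonal to $p$, so that $O(W)$ is the little group. Let $\Fh(p)$ be the image of $\Fh$ in $\SR/(\PP-p)$. Let $\FR_0$ be the span of the $\RR_w$ of rank at least 2 for which $w$ begins and ends with a non-zero index. It is a Lie subalgebra of $\FR$. In Sects.\ 6 and 7 we use the following theorem of Pohlmeyer and Rehren.

\vskip2mm
{\sl As a commutative algebra, $\Fh(p)$ is freely generated by invariants of definite weight (the standard invariants) whose linear parts form a basis of $\FR_0$.}

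\section{The result and the general strategy}

A {\bf covariant quantization} of $\Fh$ is a filtered associative algebra with an action of the Lorentz group, together with an equivariant isomorphism of its associated graded algebra with $\Fh$, under which the commutator induces $i\hbar$ times the Poisson bracket. This is the principle of correspondence of \cite[Sect.\ 5]{MR}. Here $\hbar>0$ is a number. An {\bf equivalence} of two quantizations is an equivariant filtered algebra isomorphism which induces the identity on $\Fh$. The same definitions apply to $\Fh(p)$, with $O(W)$ in place of the Lorentz group.

\head{Theorem:} Let $D\geq2$. For every real $c$ there are a Lie algebra $\HR_c$ on the vector space $\FR$, an extension $\FC_c$ of it, and a derivation $\delta_c:\UU(\HR_c)\to\UU(\FC_c)$ with the following properties.

1. $\Hh_c=\Ker\delta_c$ is a $*$-algebra and a covariant quantization of $\Fh$. Its quotient by $\PP^2-m^2$ quantizes $\Fh/(\PP^2-m^2)$ for every $m\geq0$, and its quotient $\Hh_c(p)$ by $\PP-p$ quantizes $\Fh(p)$.

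2. $\Hh_0$ is the algebra of Meusburger and Rehren.

3. If $D\geq4$ and $c\neq c'$, then $\Hh_c(p)$ and $\Hh_{c'}(p)$ are inequivalent for every time-like $p$. Hence so are $\Hh_c$ and $\Hh_{c'}$.

\vskip2mm
The strategy is as follows. The bracket (\ref{PR}) is built from the metric, viewed as a bilinear form on $\FR$. The same recipe can be applied to any symmetric form $g$ on $\FR$. It yields a Lie bracket if $g$ is invariant under the bracket which it defines (Prop.\ 1). This is a non-linear condition on $g$. We solve it by adding to the metric a regularized Killing form of the deformed algebra itself (Prop.\ 2).

For each solution, $L$ acts on the enveloping algebra, and $\Hh_c$ is the space of invariants (Prop.\ 3). The obstructions to lifting a classical invariant are 1-cocycles of $L$. A Casimir identity (Prop.\ 4) forces them to be coboundaries (Props.\ 5 and 6). Finally, $c$ can be read off from one relation of degree 2 (Prop.\ 7).

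\section{Construction of the quantum algebras}

Throughout, $a,b,r\in\FR$ and $\xi,\zeta\in\LL$. We fix a homogeneous basis $\xi_\alpha$ of $L$ and the dual basis $a^\alpha$ of $\FR$, and sum over repeated indices. The tensor
$$b'\otimes b'':=a^\alpha\otimes\xi_\alpha\cdot b=-b([\xi_\alpha,\xi_\beta])\,a^\alpha\otimes a^\beta$$
is a finite sum, and it is antisymmetric.

\head{4.1. The bracket of a bilinear form:}

Let $g$ be a symmetric bilinear form on $\FR$, that is, a symmetric element of the completion of $L\otimes L$. Write $\xi_{(1)},\xi_{(2)}$ for $\ad\xi$ acting on the two factors, and put $\Gamma(\xi)=\frac12(\xi_{(1)}-\xi_{(2)})g$. Since $L$ is free, there is a unique 1-cocycle $\widetilde\Gamma$ of $L$ which agrees with $\Gamma$ on the $x^\mu$. We define
\begin{equation}\label{br}
\{a,b\}_g(\xi)=(a\otimes b)\big(\widetilde\Gamma(\xi)-\Gamma(\xi)\big).
\end{equation}
Let $g_0(\PP_\mu,\PP_\nu)=-2\eta_{\mu\nu}$, and let $g_0$ vanish on higher ranks. Then (\ref{br}) for $g=g_0$ is the generating function \cite[eq.\ (2.3)]{MR} of the bracket (\ref{PR}).

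The bracket (\ref{br}) is antisymmetric, and linear in $g$. A component of $g$ of total rank $s\geq2$ lowers the total rank by $s$. In particular $\{a,b\}_g$ lies in $\FR$. Expanding gives
$$(\xi_{(1)}+\xi_{(2)})\Gamma(\zeta)-(\zeta_{(1)}+\zeta_{(2)})\Gamma(\xi)-\Gamma([\xi,\zeta])=-(\xi_{(1)}\zeta_{(2)}-\zeta_{(1)}\xi_{(2)})g.$$
Hence the bracket is determined by $\{a,b\}_g(x^\mu)=0$ and the recursion
\begin{align}\label{rec}
\{a,b\}_g([\xi,\zeta])={}&\{\zeta\cdot a,b\}_g(\xi)+\{a,\zeta\cdot b\}_g(\xi)-\{\xi\cdot a,b\}_g(\zeta)-\{a,\xi\cdot b\}_g(\zeta)\nonumber\\
&-g(\xi\cdot a,\zeta\cdot b)+g(\zeta\cdot a,\xi\cdot b).
\end{align}
Thus brackets have no component of rank 1, and by induction the $\PP_\mu$ are central.

Put $g(b)=g(b,\cdot)\in\LL$. We define operators on $\FR$ and elements of $\LL$ by
\begin{equation}\label{rho}
N_ab=g(b)\cdot a,\qquad \rho(a)b=\{a,b\}_g+N_ab,\qquad\lambda(\xi,a)=\xi\circ\rho(a).
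\end{equation}
Explicitly,
\begin{equation}\label{lam}
b(\lambda(\xi,a))=\{a,b\}_g(\xi)-g(\xi\cdot a,b).
\end{equation}
The image of $N_a$ is finite-dimensional, because $\LL$ lowers the rank of $a$. On $\Fd=\LL\oplus\FR$ we extend the brackets of $\LL$ and $\FR$, and define a non-degenerate symmetric form, by
\begin{equation}\label{double}
[\xi,a]=\xi\cdot a+\lambda(\xi,a),\qquad(\xi+a,\zeta+b)=a(\zeta)+b(\xi)+g(a,b).
\end{equation}
The orthogonal complement of $\FR$ consists of the elements $b^\perp=b-g(b)$. We call $g$ {\bf self-invariant} if $g(\{a,b\}_g,r)=g(a,\{b,r\}_g)$ for all $a,b,r$.

\head{Proposition 1:} If $g$ is self-invariant, then $\Fd$ is a Lie algebra and its form is invariant. Moreover $[a,b^\perp]=(\rho(a)b)^\perp$, so that $\rho$ is a representation of the subalgebra $\FR$. The same holds with coefficients in $\BC[c]/(c^n)$.

\head{Proof:} The trilinear form $([X,Y],Z)$ vanishes on $\LL$. On the triples $(\xi,\zeta,a)$, $(\xi,a,b)$, $(a,b,r)$ it takes the values $a([\xi,\zeta])$, $\{a,b\}_g(\xi)$, $g(\{a,b\}_g,r)$. By (\ref{lam}) and the hypothesis it is alternating, so the form on $\Fd$ is invariant. The pairing of the Jacobi expression with a fourth element is therefore
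$$J(X,Y,Z,Z')=([X,Y],[Z,Z'])+([Y,Z],[X,Z'])+([Z,X],[Y,Z']),$$
which is alternating as well. We must show $J=0$.

This is clear if three arguments lie in $\LL$. Next,
$$([\xi,a],[\zeta,b])=\{a,\zeta\cdot b\}_g(\xi)+\{b,\xi\cdot a\}_g(\zeta)-g(\xi\cdot a,\zeta\cdot b),$$
and with this formula $J(\xi,\zeta,a,b)=0$ is exactly (\ref{rec}). Hence $\ad[\xi,\zeta]=[\ad\xi,\ad\zeta]$ on $\Fd$. Finally,
$$J(\xi,a,b,r)=\big(\{a,\{b,r\}_g\}_g+\hbox{cyclic}\big)(\xi).$$
This vanishes for $\xi=x^\mu$. So $\ad x^\mu$ is a derivation of $\Fd$, and then so is $\ad\xi$ for every $\xi\in L$. Thus the last expression vanishes for all $\xi\in L$. This is the Jacobi identity in $\FR$, and it settles the remaining cases.

The orthogonal complement of the subalgebra $\FR$ is stable under $\FR$, and the $\FR$-component of $[a,b^\perp]$ is $\rho(a)b$. No division was used. \QED

\head{4.2. The deformed Lie algebras:}

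For any symmetric form $g$, write $\ad a=\{a,\cdot\}_g$ on $\FR$ and put
\begin{equation}\label{kappa}
\kappa_g(a,b)=\tr\big(\rho(a)\rho(b)-\ad a\,\ad b\big)=\tr\big(\ad a\,N_b+N_a\ad b+N_aN_b\big).
\end{equation}
The operator in the trace has finite-dimensional image, so $\kappa_g$ is a well-defined symmetric form. It is quadratic in $g$. Components of $g$ of total ranks $s$ and $s'$ contribute to the component of $\kappa_g$ of total rank $s+s'$.

\head{Proposition 2:} The equation
\begin{equation}\label{fix}
g=g_0+c\,\kappa_g
\end{equation}
has a unique solution $g=\sum_{j\geq0}c^jg_j$. The form $g_j$ is real, Lorentz invariant and of total rank $2j+2$. For every value of $c$, the form $g$ is self-invariant.

\head{Proof:} The equation determines $g_{j+1}$ from $g_0,\dots,g_j$, with the stated properties. On given arguments the series is a finite sum. So it suffices to prove self-invariance modulo $c^n$ for all $n$. For $n=0$ there is nothing to prove.

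Suppose that it holds modulo $c^n$. By Prop.\ 1, $\ad$ and $\rho$ are then representations over $\BC[c]/(c^n)$. Their difference has finite-dimensional image. Therefore
$$\tau(a,b,r)=\tr\big(\rho(a)\rho(b)\rho(r)-\ad a\,\ad b\,\ad r\big)$$
is defined. It is cyclic, since $\tr(XY-X'Y')=\tr((X-X')Y+X'(Y-Y'))=\tr(YX-Y'X')$ whenever $X-X'$ and $Y-Y'$ have finite-dimensional image. Hence, modulo $c^n$,
$$\kappa_g(\{a,b\}_g,r)-\kappa_g(a,\{b,r\}_g)=\tau(a,r,b)-\tau(b,a,r)=0.$$
Also $g_0(\{a,b\}_g,r)=0$ identically, because brackets have no component of rank 1. By (\ref{fix}), $g$ is self-invariant modulo $c^{n+1}$. \QED

For $g=g_0$, the operator $N_a$ vanishes on ranks $\geq2$, and
\begin{equation}\label{N}
N_{\RR_{\mu\nu}}\PP_\sigma=-2(\eta_{\nu\sigma}\PP_\mu-\eta_{\mu\sigma}\PP_\nu).
\end{equation}
Only the last term of (\ref{kappa}) contributes to $g_1=\kappa_{g_0}$. So $g_1$ vanishes unless both arguments have rank 2, and
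\begin{equation}\label{g1}
g_1(\RR_{\mu\nu},\RR_{\sigma\tau})=8(\eta_{\mu\tau}\eta_{\nu\sigma}-\eta_{\mu\sigma}\eta_{\nu\tau}).
\end{equation}

\head{4.3. The derivation:}

Fix a real $c$, and let $g$ be the solution of (\ref{fix}). The form $G=i\hbar\,g$ is also self-invariant. {\em From now on $N$, $\rho$, $\lambda$, $\perp$ and $\Fd$ are formed with $G$.} Let $\HR_c$ be $\FR$ with the bracket $[a,b]=i\hbar\{a,b\}_g$, and let $\UU=\UU(\HR_c)$. Let $\UU^{[k]}$ be the span of the monomials of weight at most $k$. The contribution of $g_j$ to a bracket lowers the weight by $2j+1$. So the associated graded algebra of $\UU$ is $\SR$, and the commutator induces $i\hbar$ times the {\em undeformed} bracket (\ref{PR}).

For $X\in\Fd$ let $X_\FR$ be $\ad X|_\FR$ followed by the projection onto $\FR$ along $\LL$. Put $F(X,Y)=[X,Y]_\FR-[X_\FR,Y_\FR]$. Then $F$ vanishes on $\FR\times\FR$ and on $\LL\times\LL$, while $F(b,\xi)a=-\lambda(\xi,a)\cdot b$. So $F(X,Y)$ has finite-dimensional image. The cyclic sum of $F([X,Y],Z)$ equals that of $-[F(X,Y),Z_\FR]$, which is traceless. Hence
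$$\omega=\tfrac12\tr F$$
is a 2-cocycle of $\Fd$. Evaluating the trace in the basis $a^\alpha$ gives
\begin{equation}\label{omega}
\omega(b,\xi)=\tfrac12\,b\big([\lambda(\xi,a^\alpha),\xi_\alpha]\big)=\theta(b)(\xi),\qquad\hbox{where}\quad\theta(b)=\tfrac12\,\rho(b')b''.
\end{equation}
The map $\theta:\FR\to\FR$ lowers the rank by at least 2.

Let $\UU_\omega(\Fd)$ be the algebra generated by $\Fd$ with the relations $XY-YX=[X,Y]+\omega(X,Y)$, and let $\cal I$ be the left ideal generated by $\LL$. By the Poincar\'e--Birkhoff--Witt theorem (PBW), $\UU_\omega(\Fd)/{\cal I}\cong\UU$. This defines an action $\act$ of $\LL$ on $\UU$, with $\xi\act1=0$ and
\begin{equation}\label{act}
\xi\act(au)=\big(\xi\cdot a-\theta(a)(\xi)\big)u+a(\xi\act u)+\lambda(\xi,a)\act u.
\end{equation}
Finally, let $\FC_c$ be the semidirect sum of $\HR_c$ with an abelian copy $e(\FR)$ of $\FR$, where $[a,e(b)]=e(\rho(a)b)$.

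\head{Proposition 3:}
1. If $\xi$ has no components of rank less than $n$, then $\xi\act\UU^{[k]}\subset\UU^{[k-n]}$. For $\xi\in L_n$ the induced map on $\SR$ is the coadjoint action.

2. The formula
\begin{equation}\label{delta}
\delta_c(a)=-\tfrac12\big(e(a')\,a''+a''\,e(a')\big)
\end{equation}
extends to a derivation $\delta_c:\UU\to\UU(\FC_c)$. Its kernel is
$$\Hh_c=\{u\in\UU:\ x^\mu\act u=0\ \hbox{for all}\ \mu\},$$
and it is a Lorentz invariant $*$-subalgebra of $\UU$.

3. $\Hh_0$ is the algebra defined in \cite[Prop.\ 2]{MR}.

\head{Proof:}
1. We use induction on the number of factors. Let $a$ in (\ref{act}) have rank $N$. The scalar $\theta(a)(\xi)$ vanishes unless $N\geq n+2$, and $\lambda(\xi,a)$ has no components of rank less than $n-N+2$. So the terms containing $\theta$ and $\lambda$ lower the weight of $au$ by at least $n+1$. The other two terms give the Leibniz rule for the coadjoint action.

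2. Define $\delta_c(u)=-e(a^\alpha)\,(\xi_\alpha\act u)$, a finite sum by part 1. By (\ref{rho}) we have $a^\alpha\otimes\lambda(\xi_\alpha,a)=\rho(a)a^\beta\otimes\xi_\beta$. Together with (\ref{act}) this gives
$$\delta_c(au)=\delta_c(a)u-\big(e(a^\beta)a+e(\rho(a)a^\beta)\big)(\xi_\beta\act u)=\delta_c(a)u+a\,\delta_c(u).$$
So $\delta_c$ is a derivation. On generators it is $-e(a')a''+e(\theta(a))$. This equals (\ref{delta}), because $[a'',e(a')]=-2e(\theta(a))$. The description of the kernel follows from PBW, since the $x^\mu$ generate $L$.

The construction uses only $\eta$, so it is covariant. In a real basis all structure constants of $\FC_c$ are imaginary. So there is an involution for which $\RR_w$ and $e(\RR_w)$ are hermitean. Then $\delta_c(\RR_w)$ is hermitean, and $\delta_c$ commutes with the involution.

3. For $c=0$, the $e(b)$ with $b$ of rank $\geq2$ span an ideal of $\FC_0$. By (\ref{N}) the quotient is the Lie algebra $\FC$ of \cite[Prop.\ 1]{MR}, with $e_\mu=e(\PP_\mu)$. By (\ref{coad}), formula (\ref{delta}) becomes the derivation $\delta$ defined there. Thus $\delta(u)=-e_\mu(x^\mu\act u)$, and the two kernels agree. \QED

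\section{The principle of correspondence}

\head{Proposition 4:} For all $u\in\UU$, with $G^{\alpha\beta}=G(a^\alpha,a^\beta)$,
\begin{equation}\label{cas}
2\,a^\alpha\,(\xi_\alpha\act u)=G^{\alpha\beta}\,\xi_\alpha\act(\xi_\beta\act u).
\end{equation}

\head{Proof:} We calculate with operators on the module $\UU=\UU_\omega(\Fd)/{\cal I}$. By Prop.\ 3, all sums below are finite on each vector. Put
$$\Omega_1=a^\alpha\xi_\alpha,\qquad\Omega_2=G^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad\Omega=2\Omega_1-\Omega_2.$$
Since $\Omega$ annihilates $1$, it suffices to show that it commutes with $\FR$.

First let $\xi\in\LL$, and put $T^{\alpha\beta}=a^\alpha(\lambda(\xi,a^\beta))$. We have $(\xi\cdot a^\alpha)\xi_\alpha+a^\alpha[\xi,\xi_\alpha]=0$. By (\ref{lam}), $T^{\alpha\beta}+T^{\beta\alpha}=-G(\xi\cdot a^\alpha,a^\beta)-G(a^\alpha,\xi\cdot a^\beta)$. Hence
$$[\xi,\Omega_1]=T^{\alpha\beta}\xi_\alpha\xi_\beta-\xi\circ\theta,\qquad[\xi,\Omega_2]=(T^{\alpha\beta}+T^{\beta\alpha})\xi_\alpha\xi_\beta.$$
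So $[\xi,\Omega]=[\lambda(\xi,a^\beta),\xi_\beta]-2\,\xi\circ\theta$, which is zero by (\ref{omega}).

Now let $b\in\FR$. As operators, $[b,\xi]=-\xi\cdot b-\lambda(\xi,b)+\theta(b)(\xi)$. We have
$$[b,a^\alpha]\xi_\alpha-a^\alpha\lambda(\xi_\alpha,b)=-(N_ba^\beta)\xi_\beta=-b''G(b')=b'G(b''),$$
and therefore
$$[b,\Omega_1]=-b'b''+b'G(b'')+\theta(b).$$
In $[b,\Omega_2]$ the terms containing $\lambda$ add up to $-G(\rho(b)a^\alpha,a^\beta)(\xi_\alpha\xi_\beta+\xi_\beta\xi_\alpha)$. This vanishes, because
$$G(\rho(b)a,r)=G([b,a],r)-b([G(a),G(r)])$$
is antisymmetric in $a$ and $r$. What remains is
$$[b,\Omega_2]=b'G(b'')+G(b'')b'+2G(\theta(b)).$$
Using $2b'b''=[b',b'']$, we obtain
$$[b,\Omega]=-[b',(b'')^\perp]+2\,\theta(b)^\perp.$$
In $\Fd$ we have $[b',(b'')^\perp]=2\theta(b)^\perp$, by Prop.\ 1 and (\ref{omega}). So only the central term survives, and $[b,\Omega]$ is a scalar $\chi(b)$.

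It follows that $\Omega$ commutes with $[\xi,b]$. This operator differs from $\xi\cdot b$ by an element of $\LL$ and a scalar, so $\chi(\xi\cdot b)=0$. The elements $\xi\cdot b$ span $\FR$, because $L$ has trivial centre for $D\geq2$. Hence $\chi=0$. \QED

\head{Proposition 5:} Let $\gamma:L\to\SR$ be a 1-cocycle which vanishes on $L_n$ for large $n$. If $a^\alpha\gamma(\xi_\alpha)=0$, then there is $\varphi\in\SR$ with $\gamma(x^\mu)=x^\mu\cdot\varphi$ for all $\mu$.

\head{Proof:} By PBW, the powers of Lie elements span $A$, and the graded dual $A^*$ is identified with $\SR$ by sending $\varphi$ to the polynomial $\xi\mapsto\varphi(e^\xi)$. The space $A^*$ is an $A$-bimodule by $(y\varphi y')(z)=\varphi(y'zy)$, and $\xi\cdot\varphi=\xi\varphi-\varphi\xi$. Since $A$ is free, $\gamma$ extends to a derivation $\gamma:A\to A^*$.

The hypothesis, evaluated at the point $s\xi$, says that $\gamma(\xi)(e^{s\xi})=0$ for all $\xi\in L$ and all $s$. Therefore
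$$\gamma(\xi^K)(1)=K\,\gamma(\xi)(\xi^{K-1})=0,$$
and so $\gamma(z)(1)=0$ for all $z\in A$.

On the span of the non-empty words define $\psi(x^\mu y)=\gamma(x^\mu)(y)$ and the rotation $\sigma(x^\mu y)=yx^\mu$. For a word $z$ of length $N$, the Leibniz rule gives $\gamma(z)(1)=\psi\big((1+\sigma+\dots+\sigma^{N-1})z\big)$. So $\psi$ vanishes on $\Ker(\sigma-1)$, and $\psi=\varphi\circ(\sigma-1)$ for some $\varphi\in A^*$. This means $\gamma(x^\mu)(y)=\varphi(yx^\mu-x^\mu y)=(x^\mu\cdot\varphi)(y)$. \QED

\head{Proposition 6:} For every $c$ and $k$, the projection $\UU^{[k]}\to\SR^{[k]}$ maps $\Hh_c\cap\UU^{[k]}$ onto $\Fh^{[k]}$.

\head{Proof:} By Prop.\ 3 the image lies in $\Fh^{[k]}$. Conversely, let $Z\in\Fh^{[k]}$, and let $u\in\UU^{[k]}$ be any lift. Since $Z$ is invariant, there is $j<k$ such that $x^\mu\act u\in\UU^{[j-1]}$ for all $\mu$. If $j\leq0$ we are done.

Otherwise, $\xi\act u\in\UU^{[j-n]}$ for all $\xi\in L_n$, because the $x^\mu$ generate $L$. Let $\gamma(\xi)\in\SR^{[j-n]}$ be its projection. Then $\gamma$ is a 1-cocycle for the coadjoint action. The right side of (\ref{cas}) lies in $\UU^{[j-2]}$. The left side lies in $\UU^{[j-1]}$ and has the projection $2a^\alpha\gamma(\xi_\alpha)$. So $a^\alpha\gamma(\xi_\alpha)=0$.

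By Prop.\ 5, $\gamma(x^\mu)=x^\mu\cdot\varphi$, and by homogeneity we may take $\varphi\in\SR^{[j]}$. Subtracting a lift of $\varphi$ from $u$ leaves $Z$ unchanged and lowers $j$ by one. After finitely many steps, $u\in\Hh_c$. \QED

\head{Corollary:} Parts 1 and 2 of the Theorem hold. Moreover, $\Hh_c(p)$ embeds into $\UU/(\PP-p)$.

\head{Proof:} Only the statements about quotients remain. The element $\PP^2-m^2$ is central of weight 0, and it is not a zero divisor in $\Fh$. So the ideal which it generates in $\Hh_c$ has the associated graded $(\PP^2-m^2)\Fh$.

The spaces $\Fh^{[k]}$ and $\SR^{[k]}/\Fh^{[k]}$ are finitely generated $\BC[\PP]$-modules, equivariant under $GL(D)$. They are free at a generic momentum, hence locally free at every $p\neq0$. Thus setting $\PP=p$ preserves the injectivity of $\Fh^{[k]}\to\SR^{[k]}$, and also the exact sequences defined by the filtration of $\Hh_c$. Induction on $k$ gives the claim. \QED

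\head{Comment:} The terms containing $c$ have lower weight, so they count as quantum corrections. They vanish in the classical limit if $c$ is taken proportional to $\hbar^2$.

\section{Inequivalence of the quantum algebras}

\head{Proposition 7:} Let $D\geq4$ and let $p$ be time-like. If $\Hh_c(p)$ and $\Hh_{c'}(p)$ are equivalent, then $c=c'$.

\head{Proof:} {\em Step 1: a relation in $\HR_c$.} We allow vectors $q,r,s,t$ as indices, and write $(qr)$ for their scalar product. Note that $\RR_{qrs}=\RR_{srq}$ and $x^\mu\cdot\RR_{qrq}=2q^\mu\RR_{qr}$. For $a,b$ of rank 3, only $g_0$ and $g_1$ contribute to the bracket, and (\ref{rec}) gives $\{a,b\}_{g_1}=-g_1(x^\mu\cdot a,x^\nu\cdot b)\RR_{\mu\nu}$. With (\ref{PR}) and (\ref{g1}) we find
\begin{align}\label{33}
\{\RR_{qrq},\RR_{sts}\}_g={}&-8\big((qs)\RR_{qrts}-(qt)\RR_{qrss}-(rs)\RR_{qqts}+(rt)\RR_{qqss}\big)\nonumber\\
&+32c\,\big((qs)(rt)-(qt)(rs)\big)\RR_{qs}.
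\end{align}
Since $\dim W\geq3$, there are vectors $+,-,1$ in $W$ with $(+-)=(11)=1$ and all other scalar products zero. Put
$$A_0=\RR_{+111},\quad A_1=\RR_{++-1},\quad A_2=\RR_{+-+1},\quad A_3=\RR_{-++1}.$$
From (\ref{33}), polarized in $s$ where necessary, and from (\ref{KK}) we get
\begin{align*}
\{\RR_{+1+},\RR_{1-1}\}_g&=8(A_0+A_1)-32c\,\RR_{+1},\\
\{\RR_{+1+},\RR_{-+-}\}_g&=-8(A_2+2A_3),\\
\{\RR_{+-+},\RR_{+1-}\}_g&=4(A_1-A_3),\\
\{\RR_{1+1},\RR_{+-1}\}_g&=4(A_2-2A_0)-16c\,\RR_{+1}.
\end{align*}
Call these pairs $(a_n,b_n)$, $n=1,\dots,4$, and let $(\epsilon_n)=(2,1,-4,2)$. Then
\begin{equation}\label{rel}
\sum_n\epsilon_n\{a_n,b_n\}_g=-96\,c\,\RR_{+1}.
\end{equation}

{\em Step 2: a relation in $\Hh_c(p)$.} Identify all the algebras $\UU(\HR_c)$ with $\SR$ as vector spaces, by symmetrization. For $j\geq1$, the bracket $\{a,b\}_{g_j}$ vanishes unless the weights of $a$ and $b$ add up to at least 4. So products of total weight at most 3 do not depend on $c$. The commutator of two elements of weight at most 2 depends on $c$ only through the bracket of their linear terms of rank 3.

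The action of $x^\mu$ on $\UU^{[2]}$ does not depend on $c$ either. Indeed, (\ref{act}) then involves only $\theta$ on rank 3, and the component of rank 1 of $\lambda(x^\mu,a)$ for $a$ of rank 2. Both depend only on $g_0$. So the part of $\Hh_c(p)$ of weight at most 2 is the same for all $c$.

By Sect.\ 2.3 and Prop.\ 6, this part contains $O(W)$-multiplets $J_{ij}=\RR_{ij}$, $T_{ij}=T_{ji}$ and $S_a$, whose classical linear parts are $\RR_{ij}$, $\RR_{i0j}$ and $a$. Here $a$ runs over the span of the $\RR_{ijk}$. Together with $1$ and the products of two $J$'s they span it.

Consider $\sum_n\epsilon_n[S_{a_n},S_{b_n}]$ in $\Hh_0(p)$. It has weight at most 3, and by (\ref{rel}) its projection to weight 3 has no linear part. By Sect.\ 2.3 it is therefore equal to a non-commutative polynomial $\Pi(J,S,T)$ whose monomials have weight at most 3. By the above, in $\Hh_c(p)$ we have, with the same polynomial,
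\begin{equation}\label{qrel}
\sum_n\epsilon_n[S_{a_n},S_{b_n}]=\Pi(J,S,T)-96\,i\hbar\,c\,J_{+1}.
\end{equation}

{\em Step 3: equivalences.} Let $\phi:\Hh_c(p)\to\Hh_{c'}(p)$ be an equivalence. It changes each multiplet by an equivariant term of lower weight. The elements of weight at most 1 form the $O(W)$-module $\BC\oplus\Lambda^2W$, on which $-1$ acts trivially, whereas $S_a$ is odd. So $\phi$ fixes $J$ and $S$, and $\phi(T_{ij})=T_{ij}+\beta\delta_{ij}$ for some number $\beta$.

To remove $\beta$, define $Y:\Fd\to\Fd$ by $Yb=\theta(b)^\perp$ and $Y\xi=-\xi\circ\theta$. Then $(YX,X')=\omega(X,X')$. Since $\omega$ is a cocycle and the form is invariant and non-degenerate, $Y$ is a derivation of $\Fd$. Also $\omega(YX,X')+\omega(X,YX')=0$, so $Y$ extends to $\UU_\omega(\Fd)$, and it preserves $\cal I$. Now $\Hh_c$ is the quotient by $\cal I$ of the algebra $\{u:{\cal I}u\subset{\cal I}\}$. So $Y$ induces a derivation of $\Hh_c$. It is covariant, annihilates $\PP_\mu$ and lowers the weight. Hence every $e^{zY}$, $z\in\BC$, is an equivalence of $\Hh_c(p)$ with itself.

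The map $\theta$ vanishes on ranks 1 and 2, and (\ref{N}) gives
$$\theta(\RR_{qrq})=2i\hbar\big((qr)\PP_q-(qq)\PP_r\big).$$
At $\PP=p$ it follows that $YJ=YS=0$ and $YT_{ij}=-2i\hbar\,p_0\,\delta_{ij}$. Composing $\phi$ with a suitable $e^{zY}$, we may thus assume that it fixes $J$, $S$ and $T$. Applying it to (\ref{qrel}) gives $(c-c')J_{+1}=0$. \QED

An equivalence of $\Hh_c$ with $\Hh_{c'}$ fixes the $\PP_\mu$, so it descends to the rest frame. This completes the proof of the Theorem.

\head{Comment:} For $D=4$ the $S_a$ form Pohlmeyer's multiplets $S_1$ and $S_2$, and (\ref{qrel}) is a combination of his relations of degree 2 with spin-parity $3^+$ and $1^+$. His parameter $f$ is the coefficient of the term linear in $J$ in the latter \cite{P2,B}. So $f$ is a non-constant affine function of $c$, and every real value of $f$ occurs.

\section{The generation property}

The conjecture in \cite[Sect.\ 6]{MR} states that $\FR_0$ is generated by its elements of degree at most 1, together with one exceptional element $\sum_i\RR_{i0\dots0i}$ in each odd degree. It would imply that $\Fh(p)$ needs only one new generator in each odd degree $l\geq3$.

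\head{Proposition 8:} Let $D\geq3$, and let $l\geq3$ be odd. The part of degree $l$ of $\FR_0/\{\FR_0,\FR_0\}$ has dimension at least $1+\lfloor(l-3)/6\rfloor$. Every homogeneous set of Poisson generators of $\Fh(p)$ has at least this many elements of degree $l$. In particular, the conjecture fails in degree 9.

\head{Proof:} The linear parts of a set of generators of $\Fh(p)$ generate $\FR_0$, so it suffices to prove the first statement. Call the number of non-zero indices of a word its {\bf depth}. For arguments of depths $k,k'\geq2$, the term $\mu=\nu=0$ of (\ref{PR}) has depth $k+k'$. The sum $\{\cdot,\cdot\}_\perp$ of the other terms has depth $k+k'-2$.

{\em Step 1: rational functions.} For a word $y=i_10^{m_1}\dots i_k0^{m_k}$ with non-zero $i_1,\dots,i_k$, put
$$I_y(n_1,\dots,n_k)_{j_1\dots j_k}=\sum_{\pi\in\mathfrak S_k}\ \prod_{r=1}^k\delta_{i_rj_{\pi(r)}}\,\big(n_{\pi(1)}+\dots+n_{\pi(r)}\big)^{-m_r-1}.$$
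For ${\rm Re}\,n_r>0$ this is the coefficient of $\varepsilon_1\cdots\varepsilon_k$ in the iterated integral over $(-\infty,0]$ of the functions $u_0=1$ and $u_i(\sigma)=\sum_r\varepsilon_r\delta_{ij_r}e^{n_r\sigma}$. Hence $I_{y\sh z}=\sum_E I_y[E]\,I_z[E^c]$, where $E$ runs over the subsets of the pairs $(n_r,j_r)$ which are given to $y$.

For a word $w=i_10^{m_1}\dots i_k$, define $H_w$ on the hyperplane $\sum n_r=0$ by the same sum, with the last denominator omitted. It is symmetric in the pairs $(n_r,j_r)$, and homogeneous of degree $-l-1$ if $\RR_w$ has degree $l$. On the hyperplane, each partial sum from the left is minus a partial sum from the right. Sorting the permutations by the position of $n_k$, we therefore get
$$H_w(n_1,\dots,n_k)_{j_1\dots j_k}=I_{d^{j_k}w}(n_1,\dots,n_{k-1})_{j_1\dots j_{k-1}}.$$
So $H_a$ is well-defined for $a\in\FR_0$ of depth $k$. In the same way $H_{y\bar z}=\sum_En_E\,I_y[E]\,I_z[E^c]$, where $n_E=\sum_{r\in E}n_r$. Thus (\ref{PR}) becomes
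\begin{equation}\label{Hbr}
H_{\{a,b\}_\perp}=-2\sum_{E,\,i}n_E\;H_a[E,(-n_E,i)]\;H_b[E^c,(n_E,i)].
\end{equation}

{\em Step 2: the functionals.} Let $C$ be a homogeneous polynomial of degree $l-3$ on the plane $s+t+u=0$ which is antisymmetric in $s,t,u$. We write it as $C(s,t)$. For $a$ of depth 4 and degree $l$, put
$$\Phi_a=\sum_{i,j}H_a(s,\,-s+\varepsilon,\,t,\,-t-\varepsilon)_{iijj},\qquad\Lambda_C(a)=\Big(\Res_{t=-1}\ t\,C(1,t)\,\Phi_a|_{s=1}\,dt\Big)_{\varepsilon=0}.$$
The residue is taken at generic $\varepsilon$. The denominator of each term of $H_a$ contains only powers of the $n_r$ and of one of $n_1+n_2$, $n_1+n_3$, $n_1+n_4$. Only the terms containing $n_1+n_3=s+t$ contribute. Their other denominators do not vanish at $(s,t,\varepsilon)=(1,-1,0)$, so in these terms we may put $\varepsilon=0$ first. We let $\Lambda_C$ be zero on all other depths and degrees. It is $O(W)$-invariant.

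{\em Step 3: $\Lambda_C$ vanishes on brackets.} Depth 4 arises in $\{a,b\}$ in three cases.

Depths $(2,2)$. By (\ref{KK}), $\RR_{i0^mj}$ is symmetric in $i,j$ if its degree $m$ is odd, and antisymmetric if $m$ is even. Since $l$ is odd, we have one of each kind. There is no $O(W)$-invariant pairing between symmetric and antisymmetric tensors, so $\Lambda_C(\{a,b\})=0$.

Depths $(2,4)$. The matrix $M(n)=-2nH_a(n,-n)$ satisfies $M(-n)=-M(n)^{\rm T}$. By (\ref{Hbr}), $\Phi_{\{a,b\}_\perp}$ is a sum of components of $H_b$, multiplied by entries of $M(n_1)+M(n_2)^{\rm T}$ or of $M(n_3)+M(n_4)^{\rm T}$. These factors are regular at $(1,-1,0)$ and vanish for $\varepsilon=0$. So $\Lambda_C(\{a,b\})=0$.

Depths $(3,3)$. Now $H_a$ and $H_b$ have poles only where one of their arguments vanishes. So only $E=\{1,3\}$ and $E=\{2,4\}$ contribute. At $\varepsilon=0$ they give $u\Psi$, where $u=-s-t$ and
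$$\Psi=2\sum_{i,j,k}H_a(s,t,u)_{ijk}\,H_b(-s,-t,-u)_{ijk}-(a\leftrightarrow b)$$
is symmetric in $s,t,u$. Then $\Lambda_C(\{a,b\})$ is the residue at $u=0$ of
$$stu\,\Psi\,C\,(s\,dt-t\,ds).$$
This is a 1-form on the projective line, with poles only at $s=0$, $t=0$ and $u=0$. It is invariant under the permutations of $s,t,u$, because both $C$ and $s\,dt-t\,ds$ are antisymmetric. Its three residues are therefore equal. Their sum is zero, so each vanishes.

{\em Step 4: independence.} Let $w=1\,0^{m}\,2\,0^{m'}\,1\,2$ with $m+m'=l-2$. The orders $\pi$ which contribute are $1324$, $2413$, $3142$ and $4231$. Since $l$ is odd, their contribution to $st\,\Phi_{\RR_w}$ at $\varepsilon=0$ is $2(s^{-m}+t^{-m})(s+t)^{-m'-1}$. The exchange of $s$ and $t$ shows that the two summands have the same residue. Hence
$$\Lambda_C(\RR_w)=4\Res_{t=-1}\frac{C(1,t)\,dt}{(1+t)^{m'+1}}.$$
For $m'=0,\dots,l-3$ these numbers determine $C$. So $C\mapsto\Lambda_C$ is injective.

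The admissible $C$ are the products of $(s-t)(t-u)(u-s)\,stu$ with polynomials of total degree $l-9$ in $s^2+t^2+u^2$ and $(stu)^2$. They form a space of dimension $\lfloor(l-3)/6\rfloor$. One more functional is given by $\RR_{i0^lj}\mapsto\delta_{ij}$ on depth 2, and by zero on higher depths. It vanishes on brackets by the argument for depths $(2,2)$. \QED

\head{Comment:} For $l=9$, the polynomial $C(1,t)$ has a simple zero at $t=-1$. So $\RR_{10000002012}$ does not lie in the subalgebra generated by the conjectured generators.

\section{Conclusion}

The algebra of observables of the closed bosonic string has a family of covariant quantizations
$$\Hh_c=\Ker\delta_c\subset\UU(\HR_c),\qquad c\in\mathbb R,$$
in every dimension and for every mass. For $D\geq4$ they are pairwise inequivalent. Correspondence, covariance and hermiticity therefore do not single out the algebra of Meusburger and Rehren, and a further principle is needed to select a value of $c$.

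We have not proved that every covariant quantization is equivalent to some $\Hh_c$, and we have not decided the inequivalence for $D=2,3$. Prop.\ 8 refutes the conjectured list of generators, but it leaves open whether a larger set of quadratic invariants generates $\Fh(p)$. The Theorem does not depend on the answer. We have also not studied whether the abelian subalgebra of \cite[Sect.\ 2.5]{MR} survives in $\Hh_c$, or for which $c$ there are physical Hilbert space representations.

\end{document}
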